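# SHORT PROOFS OF THE LIFETIME ASYMPTOTICS FOR ITERATED BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Let $\tau$ be the time at which iterated Brownian motion leaves an open set. DeBlassie found the rate of decay of $P(\tau>t)$ for cones and for bounded sets. We give short, elementary proofs of both results. For cones, cutting the time interval in half bounds the probability by a product of two factors, and the three regimes follow together. For bounded sets, the sharp constant comes from the arithmetic–geometric mean inequality. No densities, series expansions or Tauberian theorems are used.

## 1. Introduction

A particle diffusing in a thin, irregular crack escapes from a solid much more slowly than a free particle would. Burdzy and Khoshnevisan [6] justified modeling its motion by iterated Brownian motion, a process introduced by Burdzy [5]. DeBlassie [7] then determined how likely the particle is to be inside the solid after a long time. Our purpose is to give a simpler proof of his result.

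Let $X^+$ and $X^-$ be Brownian motions in $\mathbb R^n$ and let $Y$ be a Brownian motion in $\mathbb R$. All three are independent and start at the origin. Put $X(s)=X^+_s$ and $X(-s)=X^-_s$ for $s\ge0$. Iterated Brownian motion from $x$ is the process
$$Z_t=x+X(Y_t),\qquad t\ge 0 .$$
For an open set $D$ containing $x$, let $\tau_D(Z)$ be the first exit time of $Z$ from $D$, and let $\tau_D(B)$ be that of an ordinary Brownian motion $B$. The subscript in $P_x$ indicates the starting point. Only the component of $D$ containing $x$ matters, so we take $D$ to be connected. As $t\to\infty$, the notation $f\lesssim g$ means that $f/g$ stays bounded, $f\approx g$ that $f\lesssim g\lesssim f$, and $f\sim g$ that $f/g\to1$.

The main result of [7] has two parts. The first concerns *generalized cones*, that is, open cones with vertex $0$ whose intersection with the unit sphere is regular for the Laplace–Beltrami operator. The exponent $p(D)>0$ of such a cone is defined by the relation
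$$P_x(\tau_D(B)>t)\sim C(x)\,t^{-p(D)},\qquad C(x)>0,$$
for which see Bañuelos and Smits ([3], Corollary 1).

**THEOREM 1.1** ([7], Theorem 1.3). *Let $D$ be a generalized cone, $x\in D$ and $p=p(D)$. Then*
$$P_x(\tau_D(Z)>t)\approx\begin{cases}t^{-p},&p<1,\\ t^{-1}\ln t,&p=1,\\ t^{-(p+1)/2},&p>1.\end{cases}\tag{1.1}$$

The proof applies to any open set for which $P_x(\tau_D(B)>t)\approx t^{-p}$ with $p>0$. A half-line, for instance, has $p=1/2$.

**THEOREM 1.2** ([7], Theorem 1.5). *Let $D$ be bounded, let $x\in D$, and let $\lambda_D$ be the smallest Dirichlet eigenvalue of $-\frac12\Delta$ on $D$. Then*
$$\log P_x(\tau_D(Z)>t)\sim-\tfrac32\,\pi^{2/3}\lambda_D^{2/3}\,t^{1/3}.$$

**REMARK 1.3.** The factor $\pi^{2/3}$ is missing from the statement in [7]. This is a misprint: the factor appears in the proof there, and Nane [10, 11] quotes the theorem with it. The boundary regularity assumed in [7] will not be needed.

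In [7], both theorems are proved by integrating against the density of $\tau_D(B)$. For cones, the asymptotics of this density come from differentiating a series of confluent hypergeometric functions, and a double integral is then estimated over five regions. For bounded sets, eigenfunction expansions are combined with two applications of de Bruijn's Tauberian theorem.

Several authors have returned to these questions. Nane [9] avoided density asymptotics for exponential and stretched exponential tails, by integrating by parts and estimating mixed derivatives of a series. He later obtained exact asymptotics for bounded sets [10, 11], which are finer than Theorem 1.2 and are not reproved here. Aurzada and Lifshits [2] have a short argument for the small deviations of iterated processes, which contains Theorem 1.2 for an interval centered at $x$. It uses the small ball constant of the range of $Y$ and, again, de Bruijn's theorem. Baumgarten ([4], Theorem 3 of the arXiv version) treated polynomial tails for a self-similar inner process. For Brownian $Y$, that theorem covers the case $p<1$ of (1.1).

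We borrow several ingredients. The reduction (2.1) to a random interval is from [7], as are the uses of the reflection principle and of exponential moments. Singling out the more distant endpoint goes back to [7] and to Theorem 1.3 of [10]. Negative moments of $\max|Y|$ are used as in [4]. The cosine martingale is classical, and the lower bound in Section 3 follows the usual strategy for Brownian motion among traps [13].

Two steps account for most of the simplification. The product inequality (2.4) assigns the two endpoints to separate halves of the time interval, and so treats all $p$ at once. The pointwise inequality (3.2) replaces the Tauberian argument.

DeBlassie also proved two results on fourth-order equations. One is an equation for $E_xf(Z_t)$, which already has a short proof by Allouba and Zheng [1]. He deduced the other from Theorem 1.2 and an expansion in biharmonic eigenfunctions. We show that it follows from the mean exit time alone.

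**THEOREM 1.4** ([7], Theorem 1.2 and Section 5). *There is no $a>0$ for which $g(t,x)=P_x(\tau_{(0,1)}(Z)>t)$ solves $\partial_tg=a\,\partial_x^4g$ on $(0,\infty)\times(0,1)$.*

Sections 2, 3 and 4 prove Theorems 1.1, 1.2 and 1.4. The Appendix proves two standard estimates for ordinary Brownian motion.

## 2. Proof of Theorem 1.1

For $u,v>0$, let $\eta(u,v)$ be the exit time of $Y$ from $(-u,v)$. Let $\xi_1$ and $\xi_2$ be the exit times of $x+X^-$ and $x+X^+$ from $D$. They are independent copies of $\tau_D(B)$, independent of $Y$. The set $Y([0,t])$ is a compact interval containing $0$, so $x+X$ maps it into $D$ exactly when it lies in $(-\xi_1,\xi_2)$. Therefore
$$\tau_D(Z)=\eta(\xi_1,\xi_2).\tag{2.1}$$

For a fixed interval of length $L=u+v$, and any $0<\alpha<\pi$, optional stopping gives
$$\sin\Big(\frac{\pi u}{L}\Big)\,e^{-\pi^2t/(2L^2)}\le P(\eta(u,v)>t)\le\frac{e^{-\alpha^2t/(2L^2)}}{\cos(\alpha/2)};\tag{2.2}$$
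see Lemma A.1.

In this section and the next, $\xi_1$ and $\xi_2$ may be independent copies of any positive random variable $\xi$, independent of $Y$. We write
$$G(s)=P(\xi>s),\qquad \eta=\eta(\xi_1,\xi_2).$$
By (2.1), Theorem 1.1 is a special case of the following statement.

**THEOREM 2.1.** *If $G(s)\approx s^{-p}$ for some $p>0$, then $P(\eta>t)$ is of the order given in* (1.1).

PROOF. Put $r=\sqrt t$ and
$$m(t)=E\Big[1\wedge\frac{\xi}{r}\Big]=\frac1r\int_0^rG(s)\,ds\approx\begin{cases}t^{-p/2},&p<1,\\ t^{-1/2}\ln t,&p=1,\\ t^{-1/2},&p>1.\end{cases}\tag{2.3}$$
We must show that $P(\eta>t)\approx t^{-p/2}m(t)$.

*Lower bound.* Let $u=\xi_1\wedge r$. If $\xi_2>2r$, then $(-\xi_1,\xi_2)$ contains the interval $(-u,2r-u)$, which has length $2r$. Condition on $\xi_1,\xi_2$ and apply (2.2) to this interval. Since $\sin(\pi u/(2r))\ge u/r$, we obtain
$$P(\eta>t)\ge e^{-\pi^2/8}\,G(2r)\,m(t)\approx t^{-p/2}m(t).$$

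*Upper bound.* Set
$$M=\max_{0\le s\le t}Y_s,\qquad R=\max_{t\le s\le2t}|Y_s-Y_t|.$$
The four variables $M,R,\xi_1,\xi_2$ are independent. If $\eta>2t$, then $R<\xi_1+\xi_2$, so at least one $\xi_i$ exceeds $R/2$. Replacing $(Y,\xi_1,\xi_2)$ by $(-Y,\xi_2,\xi_1)$ preserves the joint law and leaves $\eta$ and $R$ unchanged. Also, $\eta>2t$ forces $\xi_2>M$. Hence
$$P(\eta>2t)\le2P(\eta>2t,\ \xi_1>R/2)\le 2\,P(\xi_1>R/2)\,P(\xi_2>M).\tag{2.4}$$

By the reflection principle, $M$ has the law of $|Y_t|$, so $P(M<v)\le1\wedge(v/r)$. Thus
$$P(\xi_2>M)\le m(t).$$
Next, $R$ has the law of $rS$, where $S=\max_{s\le1}|Y_s|$. Since $G\le1$, there is a constant $K$ with $G(s)\le Ks^{-p}$ for all $s>0$. Thus
$$P(\xi_1>R/2)=E\,G(rS/2)\le2^pK\,E[S^{-p}]\,t^{-p/2}.$$
The moment $E[S^{-p}]$ is finite, because (2.2) with $\alpha=2$ gives
$$P(S<\varepsilon)=P(\eta(\varepsilon,\varepsilon)>1)\le2e^{-1/(2\varepsilon^2)}.$$
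So (2.4) yields $P(\eta>2t)\lesssim t^{-p/2}m(t)$. By (2.3), replacing $t$ with $t/2$ changes the right side only by a bounded factor. □

**REMARK 2.2.** The lower bound shows where the three regimes come from. One endpoint must lie at a distance of order $\sqrt t$ or more, which has probability of order $t^{-p/2}$. The path must also avoid the other endpoint, which has probability of order $m(t)$. The second factor changes form when $E\xi$ becomes finite.

**REMARK 2.3.** Each half of the proof needs only the corresponding bound on $G$. Comparing with the exponents $p\pm\varepsilon$, we see that $G(t)=t^{-p+o(1)}$ implies
$$P(\eta>t)=t^{-\min\{p,\,(p+1)/2\}+o(1)}.$$
This applies to the twisted domains with linear growth radius of DeBlassie and Smits [8], for which [11] gives the upper bound $t^{-p/2+o(1)}$.

## 3. Exponential tails

For bounded $D$, Lemma A.2 gives $\log P_x(\tau_D(B)>s)\sim-\lambda_Ds$. So Theorem 1.2 follows from (2.1) and the next theorem, with $\lambda=\lambda_D$.

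**THEOREM 3.1.** *If $\log G(s)\sim-\lambda s$ for some $\lambda>0$, then*
$$\log P(\eta>t)\sim-\tfrac32(\pi^2\lambda^2t)^{1/3}.\tag{3.1}$$

PROOF. *Lower bound.* Take $L=(\pi^2t/\lambda)^{1/3}$. If both $\xi_i$ exceed $L/2$ and $Y$ stays in $(-L/2,L/2)$ up to time $t$, then $\eta>t$. By (2.2),
$$\log P(\eta>t)\ge2\log G(L/2)-\frac{\pi^2t}{2L^2}=-\big(\tfrac32+o(1)\big)(\pi^2\lambda^2t)^{1/3}.$$

*Upper bound.* Fix $0<\alpha<\pi$ and $0<\theta<\lambda$, so that $Ee^{\theta\xi}<\infty$. For every $L>0$, the arithmetic–geometric mean inequality gives
$$\frac{\alpha^2t}{2L^2}+\frac{\theta L}2+\frac{\theta L}2\ge\tfrac32(\alpha^2\theta^2t)^{1/3}.\tag{3.2}$$
Use (2.2) and (3.2) with $L=\xi_1+\xi_2$ and take expectations:
$$P(\eta>t)\le\frac{E\,e^{-\alpha^2t/(2L^2)}}{\cos(\alpha/2)}\le\frac{(Ee^{\theta\xi})^2}{\cos(\alpha/2)}\,\exp\Big(-\tfrac32(\alpha^2\theta^2t)^{1/3}\Big).$$
Hence $\limsup_{t\to\infty}t^{-1/3}\log P(\eta>t)\le-\frac32(\alpha\theta)^{2/3}$. Letting $\alpha\uparrow\pi$ and $\theta\uparrow\lambda$ proves (3.1). □

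## 4. Proof of Theorem 1.4

We compute the mean exit time by conditioning on the outer process, as Allouba and Zheng [1] do for $X(|Y_t|)$. The classical identity $E\eta(u,v)=uv$, used twice, together with (2.1) gives
$$\int_0^\infty g(t,x)\,dt=E[\xi_1\xi_2]=\big(E_x\tau_{(0,1)}(B)\big)^2=x^2(1-x)^2.\tag{4.1}$$

Suppose that $\partial_tg=a\,\partial_x^4g$, if only in the sense of distributions. Choose a smooth $\varphi$ with compact support in $(0,1)$ and integral $1$, and put $h(t)=\int_0^1g(t,x)\varphi(x)\,dx$. Then
$$h'(t)=a\int_0^1g(t,x)\varphi^{(4)}(x)\,dx,$$
and the right side is integrable over $(0,\infty)$ by (4.1). The exit time is almost surely positive and finite, so $h(0+)=1$ and $h(\infty)=0$. Integrating in $t$ and then by parts in $x$, we find
$$-1=a\int_0^1x^2(1-x)^2\varphi^{(4)}(x)\,dx=24a.$$
This is impossible for $a>0$. □

## APPENDIX

Both lemmas are standard. We include proofs to keep the argument self-contained.

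**LEMMA A.1.** *The inequalities* (2.2) *hold for all $u,v,t>0$ and $0<\alpha<\pi$.*

PROOF. Write $\sigma=\eta(u,v)$ and let $c=(v-u)/2$ be the midpoint of the interval. For $0<\alpha\le\pi$, the process
$$N_s=e^{\alpha^2s/(2L^2)}\cos\frac{\alpha(Y_s-c)}L$$
is a martingale, bounded on $[0,t]$. Therefore
$$N_0=E[N_t;\,\sigma>t]+E[N_\sigma;\,\sigma\le t].$$
Up to time $\sigma$, the cosine lies between $\cos(\alpha/2)\ge0$ and $1$. For $\alpha<\pi$, dropping the last term and using $N_0\le1$ gives the upper bound. For $\alpha=\pi$, the last term vanishes and $N_0=\sin(\pi u/L)$, which gives the lower bound. □

For the second lemma, let $D$ be bounded, open and connected, and put $T_tf(x)=E_x[f(B_t);\,\tau_D(B)>t]$. We use two textbook properties of the principal eigenvalue $\lambda_D>0$ (see [12, 13]). The operator $T_t$ has norm $e^{-\lambda_Dt}$ on $L^2(D)$, and there is a bounded, strictly positive function $\psi$ with $T_t\psi=e^{-\lambda_Dt}\psi$ throughout $D$.

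**LEMMA A.2.** *For each $x\in D$, we have $P_x(\tau_D(B)>t)\approx e^{-\lambda_Dt}$.*

PROOF. The lower bound follows from
$$e^{-\lambda_Dt}\psi(x)=T_t\psi(x)\le\|\psi\|_\infty\,P_x(\tau_D(B)>t).$$
For the upper bound, let $t>1$ and apply the Markov property at time $1$. The Gaussian kernel at that time is bounded by $1$, so the Cauchy–Schwarz inequality gives
$$P_x(\tau_D(B)>t)\le\int_DT_{t-1}1(y)\,dy\le|D|\,e^{-\lambda_D(t-1)}.\qquad\square$$
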